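# Undular Bores in Pre-Strained Bars of General Cross Section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Undular bores released by the fracture of a stretched bar have been modelled by a viscoelastic extended Korteweg–de Vries (veKdV) equation. For a rectangular bar, its three higher-order dispersive coefficients had to be fitted or dropped. We derive the equation from three-dimensional elasticity for a general cross section, a general isotropic strain energy and a finite pre-strain. It follows from a one-dimensional Lagrangian that retains all orders in the strain and is correct through fourth order in the slenderness. All coefficients are given in closed form. Both nonlinear dispersive coefficients depend on the section only through its radius of gyration, while the fifth-order coefficient depends on its shape. For the bar used in the fracture experiments, this coefficient is 2.4 times that of the equivalent circular rod. We also obtain the resulting corrections to the duration and amplitude of the leading oscillation of the linear bore.

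## I. Introduction

Dispersive shock waves are familiar in fluids and optics [1]. Hooper, Ruiz, Huntley and Khusnutdinova [2] observed them in polymethylmethacrylate (PMMA) bars after tensile fracture, and described the strain $e$ by

$$
e_x+\frac{e_t}{c}-\frac{\beta e+\gamma e^2}{2\rho c^3}e_t-\frac{\delta^2}{2c^3}e_{ttt}+a_1e_{ttttt}+a_2e_te_{tt}+a_3ee_{ttt}=0,
\tag{1}
$$

with an added Rayleigh damping term. They computed $\delta^2$ by assuming that cross sections stay plane. The coefficients $a_1,a_2,a_3$ were unknown for a rectangular bar, so two were fitted and the third was omitted. A later study compared the linearised model with bars of several sizes [3].

Systematic derivations at the order of (1) have relied on circular symmetry. Garbuzov, Beltukov and Khusnutdinova [4] obtained the extended KdV equation for an unstressed circular rod by computer algebra. Pre-stretch [5] and general relaxation spectra [6] have been treated for circular rods at the lowest dispersive order. The authors of [6] expected their equation to carry over to other sections through the radius of gyration. A recent derivation for layers also stops at the KdV order [7].

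At finite strain, models of second order in the slenderness are known in dynamics [8] and in statics [9]. For linear waves in unstressed bars, the leading dispersion coefficient is due to Love [10] (see also [11]), and higher terms for non-circular sections were studied by Green [12]. We claim no priority for the second-order model or for the unstressed linear series.

Here we carry the finite-strain dynamic reduction to fourth order for a general section, using the variational-asymptotic method [13]. To our knowledge, this model and the complete veKdV equation that follows from it are new. As in [4–7], the nonlinear reduction is a formal asymptotic expansion. For linear waves in doubly symmetric bars we show that the expansion converges. No experiments or simulations are reported.

## II. Problem formulation

The bar has a traction-free lateral surface, reference density $\rho$ and Lagrangian coordinates $(x,Y)$. Here $Y=(Y_1,Y_2)$ ranges over a bounded Lipschitz domain $S$. Angle brackets denote averages over $S$, and $\nabla$ acts on $Y$. We choose the origin so that $\langle Y\rangle=0$, and set

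$$
r=|Y|,\qquad K^2=\langle r^2\rangle,\qquad V=\langle (r^2-K^2)^2\rangle .
$$

The material is homogeneous and isotropic. Its energy $W(\lambda_1,\lambda_2,\lambda_3)$ is a smooth function of the principal stretches. In uniform extension with stretch $\lambda$, the lateral stretch $q(\lambda)$ solves $W_2(\lambda,q,q)=0$. We write $\hat W(\lambda)=W(\lambda,q,q)$ and $T=\hat W'$, where a prime denotes $d/d\lambda$.

The lateral stiffness of this state is the following quadratic form on symmetric $2\times2$ tensors:

$$
A(\eta)=\kappa(\operatorname{tr}\eta)^2+2\mu|\operatorname{dev}\eta|^2,\qquad
\kappa=\frac{W_{22}+W_{23}}{2q^2},\quad \mu=\frac{W_{22}-W_{23}}{2q^2}.
$$

We put $\Gamma=(\kappa^{-1}+\mu^{-1})/4$. We assume that $T'$, $\kappa$, $\mu$ and the axial shear modulus $\mu_\parallel$ are positive. In the unstressed state, with Young's modulus $E$ and Poisson's ratio $\nu$,

$$
T'=E,\qquad q'=-\nu,\qquad \mu=\frac{E}{2(1+\nu)},\qquad \Gamma=\frac{1-\nu^2}{E}.
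$$

Let $\chi(x,t)$ be the mean axial position of a section, and let $\lambda=\chi_x=1+e$. Any motion can be written as

$$
(x,Y)\mapsto\big(\chi+w,\ q(\lambda)Y+v\big),\qquad \langle w\rangle=0 .
\tag{2}
$$

We take the wavelength as the unit of length, so that $Y=O(\epsilon)$ with $\epsilon\ll1$. A long longitudinal wave has $w=O(\epsilon^2)$ and $v=O(\epsilon^3)$, with corrections in steps of $\epsilon^2$. The strain $e$ need not be small.

If $S$ has two axes of symmetry, symmetric motions contain no bending or torsion. For other sections, the ordering of $v$ assumes that the wave does not resonate with those modes.

## III. Results

### A. Finite-strain model

Up to total derivatives, the averaged Lagrangian density is

$$
L=\tfrac12\rho\chi_t^2-\hat W(\lambda)+L_2+L_4+O(\epsilon^6),
\tag{3}
$$

$$
L_2=\frac{K^2}{2}\Big(\rho q_t^2-\frac T\lambda q_x^2\Big),
\tag{4}
$$

$$
\begin{aligned}
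L_4={}&V\Big[\frac{\rho\theta_t^2}{8}+\frac{F\theta^2}{4}+\frac{T}{2\lambda}h(h-\theta_x)-\frac{T'}{2}\Big(h-\frac{\theta_x}{2}\Big)^2\Big]\\
&-K^4h\Big[qq'F+\frac h2\Big(T'-\frac T\lambda\Big)\Big]-\mathcal E(F,g).
\end{aligned}
\tag{5}
$$

Here

$$
\theta=\frac{qq_x}{\lambda},\quad h=\frac{q_x^2}{2\lambda},\quad
F=\frac{\rho q_{tt}-(Tq_x/\lambda)_x}{q},\quad
g=\frac{\theta^2}{4}+qq'\Big(h-\frac{\theta_x}{2}\Big),
$$

and $\mathcal E$ is the quadratic form

$$
\mathcal E(F,g)=\min_{z}\Big\langle F\,Y\cdot z+\tfrac12A\big(\operatorname{sym}\nabla z-g(r^2-K^2)I\big)\Big\rangle .
\tag{6}
$$

For a simply connected section,

$$
\mathcal E=-J_1gF-\frac{F^2}{2}\Big(\Gamma J_2-\frac{J_3}{\mu}\Big)+\frac{\Pi}{2\Gamma}\Big[4g+\Big(j\Gamma-\frac1\mu\Big)F\Big]^2 .
\tag{7}
$$

The constants $J_1,J_2,J_3,j,\Pi$ are purely geometric. They are defined in Sec. IV B and listed for rectangles and ellipses in Table I.

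### B. The veKdV equation

Let $e=e_0+p$, where the pre-strain $e_0$ is finite and $p=O(\epsilon^2)$. Evaluate the following quantities at $\lambda=1+e_0$:

$$
E=T',\quad \beta=T'',\quad \gamma=\tfrac12T''',\quad c^2=\frac E\rho,\quad s=\frac{T}{\lambda E},\quad M=K^2q'^2,
$$

$$
D=(1-s)M,\quad D_1=(1-s)\Big(M'-\frac M\lambda\Big),\quad
\mathcal E_0=\mathcal E\Big(\frac{(1-s)Eq'}{q},\,-\frac{(qq')^2}{2\lambda}\Big).
$$

With relative error $O(\epsilon^6)$ in the equation, a right-propagating wave satisfies

$$
\begin{aligned}
p_x&+\frac1c\Big[1-\frac{\beta p}{2E}+\Big(\frac{3\beta^2}{8E^2}-\frac{\gamma}{2E}\Big)p^2\Big]p_t-\frac{D}{2c^3}p_{ttt}\\
&+a_1p_{ttttt}+a_2p_tp_{tt}+a_3pp_{ttt}
=\frac{1}{2cE}\,\partial_t\!\int_{-\infty}^tG(t-t')\,p_{t'}\,dt' .
\end{aligned}
\tag{8}
$$

The relaxation kernel $G$ is given in (17), and

$$
\begin{aligned}
c^5a_1&=\tfrac18(1-s)(3-7s)M^2-\mathcal E_0/E,\\
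c^3a_2&=\frac{3\beta}{8E}(3-7s)M-D_1,\\
c^3a_3&=\frac{\beta}{4E}(3-5s)M-\tfrac12D_1 .
\end{aligned}
\tag{9}
$$

### C. Rectangular bar

For $|Y_1|\le b_1$, $|Y_2|\le b_2\le b_1$ and $e_0=0$, we have $K^2=(b_1^2+b_2^2)/3$ and $D=\nu^2K^2$. Equations (9) become

$$
c^5a_1=\frac{\nu^2}{360}\Big[(24+8\nu-9\nu^2)(b_1^4+b_2^4)-10\nu(4+\nu)b_1^2b_2^2\Big]-\frac{2\nu^6\Pi}{1-\nu^2},
\tag{10}
$$

$$
c^3a_2=K^2\Big(\frac{9\beta\nu^2}{8E}+\nu^2+2\nu q''\Big),\qquad
c^3a_3=K^2\Big(\frac{3\beta\nu^2}{4E}+\frac{\nu^2}{2}+\nu q''\Big),
\tag{11}
$$

where $0<\Pi\le b_2^4/45$. These are the three coefficients left undetermined in [2].

## IV. Modelling

### A. Elastic modelling

We make the three-dimensional action stationary with respect to $w$ and $v$ at fixed $\chi$. The Euler–Lagrange equation of the resulting action is then the remaining equation of motion.

The axial, mixed and lateral blocks of the right Cauchy–Green tensor of (2) are

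$$
\begin{aligned}
\Lambda^2&=(\lambda+w_x)^2+|q_xY+v_x|^2,\\
\xi&=(\lambda+w_x)\nabla w+(qI+\nabla v)^{\mathsf T}(q_xY+v_x),\\
C_\perp&=(qI+\nabla v)^{\mathsf T}(qI+\nabla v)+\nabla w\otimes\nabla w .
\end{aligned}
$$

Put $\eta=\tfrac12[C_\perp-q(\Lambda)^2I]$. We expand the energy about uniaxial extension with the *local* stretch $\Lambda$. That state has no lateral stress, and isotropy makes $W$ even in $\xi$. Hence

$$
W=\hat W(\Lambda)+\tfrac12A(\eta)+\tfrac12\mu_\parallel|\xi|^2+O(|\eta|^3+|\eta||\xi|^2+|\xi|^4).
\tag{12}
$$

Write $w=w_2+w_4+\dots$, and keep the symbol $v$ for its leading term. Since $\langle w\rangle=0$, the terms of order $\epsilon^2$ in the averaged Lagrangian are

$$
\tfrac12\rho K^2q_t^2-TK^2h-\tfrac12\mu_\parallel\langle|\lambda\nabla w_2+qq_xY|^2\rangle .
$$

The vector $Y$ is a gradient. Therefore, for any section, stationarity makes the last term vanish:

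$$
w_2=-\tfrac12\theta\,(r^2-K^2).
\tag{13}
$$

This gives (4). It also gives $\xi=O(\epsilon^3)$, so that both the shear energy and the remainder in (12) are $O(\epsilon^6)$.

Next, $\Lambda=\lambda+\Lambda_2+\Lambda_4+\dots$, with

$$
\Lambda_2=\Big(h-\frac{\theta_x}{2}\Big)(r^2-K^2)+hK^2,\qquad
\Lambda_4=w_{4x}+\frac{q_xY\cdot v_x-hr^2w_{2x}-\tfrac12h^2r^4}{\lambda}.
$$

To leading order,

$$
\eta=q\operatorname{sym}\nabla v+\tfrac12\theta^2Y\otimes Y-qq'\Lambda_2I .
$$

The terms of order $\epsilon^4$ in the Lagrangian are

$$
\tfrac12\rho\langle w_{2t}^2\rangle+\rho q_t\langle Y\cdot v_t\rangle-T\langle\Lambda_4\rangle-\tfrac12T'\langle\Lambda_2^2\rangle-\tfrac12\langle A(\eta)\rangle .
$$

The field $w_4$ drops out because its mean is zero. We use $\langle r^2w_{2x}\rangle=-\theta_xV/2$ and $\langle r^4\rangle=V+K^4$, and integrate the terms in $v_t$ and $v_x$ by parts. The result is

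$$
\begin{aligned}
&\frac{\rho V\theta_t^2}{8}+\frac{T}{2\lambda}\big[(V+K^4)h^2-Vh\theta_x\big]-\frac{T'}{2}\Big[V\Big(h-\frac{\theta_x}{2}\Big)^2+K^4h^2\Big]\\
&\qquad-qF\langle Y\cdot v\rangle-\tfrac12\langle A(\eta)\rangle .
\end{aligned}
\tag{14}
$$

The anisotropic term in $\eta$ can be removed by means of the identity $\nabla(r^2Y)=r^2I+2Y\otimes Y$. Define $z$ by

$$
qv=z-\tfrac14\theta^2(r^2-K^2)Y+K^2qq'h\,Y .
$$

Then

$$
\eta=\operatorname{sym}\nabla z-g(r^2-K^2)I,\qquad
q\langle Y\cdot v\rangle=\langle Y\cdot z\rangle-\tfrac14V\theta^2+K^4qq'h .
$$

Substituting into (14) and making the result stationary in $z$ gives (5) and (6).

The load $FY$ has zero resultant and zero moment. By Korn's inequality, (6) has a minimiser, which is unique up to rigid motions. These rigid motions do not affect $L_4$.

### B. The cross-sectional problem

Call a symmetric tensor field $\sigma$ admissible if $\operatorname{div}\sigma=FY$ in $S$ and its traction vanishes on $\partial S$. For such a field, $\langle\sigma:\nabla z\rangle=-F\langle Y\cdot z\rangle$.

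The form dual to $A$ is $A^*(\sigma)=\Gamma(\operatorname{tr}\sigma)^2-\mu^{-1}\det\sigma$. The inequality $\tfrac12A(\eta)\ge\sigma:\eta-\tfrac12A^*(\sigma)$ is an equality for the stress of the minimiser, which is admissible. Therefore

$$
\mathcal E=\max_{\sigma\ \mathrm{admissible}}\Big\langle-g(r^2-K^2)\operatorname{tr}\sigma-\tfrac12A^*(\sigma)\Big\rangle .
\tag{15}
$$

Choose a traction-free symmetric field $\Sigma$ with $\operatorname{div}\Sigma=Y$, for which $j=\nabla^2\operatorname{tr}\Sigma$ is constant. Such a field exists, because the last condition can be met by adding the stress of a clamped Airy function. Define

$$
J_1=\langle(r^2-K^2)\operatorname{tr}\Sigma\rangle,\quad
J_2=\langle(\operatorname{tr}\Sigma)^2\rangle,\quad
J_3=\langle\det\Sigma\rangle,\quad \Pi=\langle P\rangle .
$$

Here $\nabla^4P=1$ in $S$, with $P=\partial_nP=0$ on $\partial S$. Thus $\Pi$ is the mean deflection of a uniformly loaded clamped plate.

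If $S$ is simply connected, every admissible field has the form $\sigma=F\Sigma+\operatorname{cof}\nabla\nabla\Phi$ with $\Phi\in H_0^2(S)$. Integration by parts, with $\operatorname{div}\operatorname{div}\Sigma=2$, gives

$$
\begin{aligned}
\langle(r^2-K^2)\operatorname{tr}\sigma\rangle&=FJ_1+4\langle\Phi\rangle,\\
\langle(\operatorname{tr}\sigma)^2\rangle&=F^2J_2+2jF\langle\Phi\rangle+\langle(\nabla^2\Phi)^2\rangle,\\
\langle\det\sigma\rangle&=F^2J_3+2F\langle\Phi\rangle .
\end{aligned}
$$

The part of (15) that depends on $\Phi$ is therefore

$$
-Z\langle\Phi\rangle-\tfrac12\Gamma\langle(\nabla^2\Phi)^2\rangle,\qquad Z=4g+(j\Gamma-\mu^{-1})F .
$$

Its maximum is $Z^2\Pi/(2\Gamma)$, attained at $\Phi=-ZP/\Gamma$. This establishes (7).

### C. Linear dispersion

The equation of motion is $\rho\lambda_{tt}=N_{xx}$, where

$$
N=T-\frac{\delta}{\delta\lambda}\iint(L_2+L_4)\,dx\,dt .
$$

The part of $L_4$ that is quadratic in $p$ is

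$$
\frac V8\Big(\frac{qq'}{\lambda}\Big)^2(\rho p_{xt}^2-Ep_{xx}^2)
-\mathcal E\Big(\frac{q'}{q}(\rho p_{tt}-sEp_{xx}),\,-\frac{(qq')^2}{2\lambda}p_{xx}\Big).
$$

In its contribution to $N$ we may use the leading-order relation $p_{tt}=c^2p_{xx}$. The first term then contributes nothing, and the second contributes $2\mathcal E_0p_{xxxx}$. For waves proportional to $e^{i(kx-\omega t)}$,

$$
\rho\omega^2/k^2=E-\rho M\omega^2+sEMk^2+2\mathcal E_0k^4+\dots,
$$

and so

$$
\omega^2=c^2k^2\big[1-Dk^2+Ck^4+O(k^6)\big],\qquad C=MD+2\mathcal E_0/E .
\tag{16}
$$

For doubly symmetric sections, (16) is a convergent series for the three-dimensional mode. To see this, note that the quadratic form of the linearised problem is polynomial in $(k,\omega^2)$, with coefficients bounded on $H^1(S)$. At $k=\omega=0$, its elastic part is

$$
\langle\mu_\parallel\lambda^2|\nabla w|^2+q^2A(\operatorname{sym}\nabla v)\rangle .
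$$

By the Poincaré and Korn inequalities, this is coercive on symmetric fields with $\langle w\rangle=0$. Hence, near the origin, $w$ and $v$ are uniquely determined by the mean displacement and are analytic in $(k,\omega^2)$. The reduced dispersion function is analytic too, and uniqueness identifies its Taylor coefficients with those computed above. It begins with $\rho\omega^2-Ek^2$, so the implicit function theorem gives (16).

### D. Viscoelastic corrections

We add to the second Piola–Kirchhoff stress an isotropic hereditary term, linear in the increment of the Green strain from the pre-strained state. Its bulk and shear relaxation functions $G_b(t)$ and $G_s(t)$ may have any spectrum, and are taken to be $O(\epsilon^4E)$. Relaxation of the pre-stress itself is neglected during the passage of the wave.

The added stress is $O(\epsilon^6)$, which is the last order retained. Because the elastic action is stationary in $w$ and $v$, the virtual work of this stress can be evaluated on the uniform strain increment $\operatorname{diag}(\lambda,qq',qq')\,p$. This adds $\int G(t-t')p_{t'}\,dt'$ to $N$, where

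$$
G=(\lambda+2qq')^2G_b+\tfrac43(\lambda-qq')^2G_s .
\tag{17}
$$

At $\lambda=1$ this is the kernel found for circular rods in [6].

The damping used in [2] is a special case. Take $G=E_2(e^{-t/t_r}-1)$, with $E$ the instantaneous modulus. For times much shorter than $t_r$, the right-hand side of (8) reduces to $-E_2p/(2cEt_r)$.

### E. Higher-order dispersive and nonlinear corrections

Put $\tau=ct$ and $\bar\beta=\beta/E$. The contribution of $L_2$ to $N$ is

$$
\rho\big(M\lambda_{tt}+\tfrac12M'\lambda_t^2\big)-B\lambda_{xx}-\tfrac12B'\lambda_x^2,\qquad B=MT/\lambda .
$$

At the pre-strain, $B=sEM$ and $M'-B'/E=D_1$.

We seek a one-way equation $p_x=-p_\tau+X_1+X_2$, where $X_n$ has relative order $\epsilon^{2n}$. It implies $p_{xx}=p_{\tau\tau}-2\partial_\tau X_1+\dots$. Eliminating $x$-derivatives from $N$ gives $N/E=\mathrm{const}+p+n_1+n_2$, where

$$
n_1=\tfrac12\bar\beta p^2+Dp_{\tau\tau},
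$$

$$
n_2=\frac{\gamma p^3}{3E}+D_1\big(pp_{\tau\tau}+\tfrac12p_\tau^2\big)+2sM\partial_\tau X_1+\frac{2\mathcal E_0}{E}p_{\tau\tau\tau\tau}+\frac1E\int G(t-t')\,p_{t'}\,dt' .
$$

On functionals of $p$ we have $\partial_x=-\partial_\tau+\mathcal D_1+\mathcal D_2$. Here $\mathcal D_n$ is the derivation that commutes with $\partial_\tau$ and sends $p$ to $X_n$. Substituting into $p_{\tau\tau}=\partial_x^2(p+n_1+n_2)$ gives, at successive orders,

$$
2\partial_\tau X_1=\partial_\tau^2n_1,\qquad
2\partial_\tau X_2=\mathcal D_1X_1-2\partial_\tau\mathcal D_1n_1+\partial_\tau^2n_2 .
$$

Since $p$ vanishes ahead of the wave, these integrate to

$$
X_1=\tfrac12\partial_\tau n_1=\tfrac12\bar\beta pp_\tau+\tfrac12Dp_{\tau\tau\tau},
$$

$$
X_2=\tfrac12\partial_\tau n_2-\tfrac34\mathcal D_1n_1
=\tfrac12\partial_\tau n_2-\tfrac34\big(\bar\beta pX_1+D\partial_\tau^2X_1\big).
$$

Finally,

$$
\partial_\tau^2X_1=\tfrac12\bar\beta(pp_{\tau\tau\tau}+3p_\tau p_{\tau\tau})+\tfrac12Dp_{\tau\tau\tau\tau\tau}.
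$$

Collecting terms and returning to $t$ gives (8) and (9). The term $3\beta^2/(8E^2)$ in (8) has the same order as the term in $\gamma$, although it is absent from (1).

## V. Parameter values

For the rectangle we take

$$
\Sigma=\tfrac12\operatorname{diag}(Y_1^2-b_1^2,\ Y_2^2-b_2^2).
$$

For the ellipse $\psi=Y_1^2/b_1^2+Y_2^2/b_2^2\le1$ we take

$$
\Sigma=\tfrac12(\psi-1)\operatorname{diag}(b_1^2,b_2^2),\qquad P\propto(1-\psi)^2 .
$$

Direct integration gives Table I.

**Table I.** Constants of the cross section.

| | Rectangle | Ellipse |
|---|---|---|
| $K^2$ | $(b_1^2+b_2^2)/3$ | $(b_1^2+b_2^2)/4$ |
| $V$ | $4(b_1^4+b_2^4)/45$ | $(3b_1^4-2b_1^2b_2^2+3b_2^4)/48$ |
| $J_1$ | $V/2$ | $K^4/3$ |
| $J_2$ | $K^4+V/4$ | $4K^4/3$ |
| $J_3$ | $b_1^2b_2^2/9$ | $b_1^2b_2^2/12$ |
| $j$ | $2$ | $(b_1^2+b_2^2)^2/(b_1^2b_2^2)$ |
| $\Pi$ | $0<\Pi\le b_2^4/45$ | $b_1^4b_2^4/[24(3b_1^4+2b_1^2b_2^2+3b_2^4)]$ |

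The bound for the rectangle follows from

$$
\Pi=\max_\Phi\langle2\Phi-(\nabla^2\Phi)^2\rangle,\qquad \langle(\nabla^2\Phi)^2\rangle\ge\langle\Phi_{Y_2Y_2}^2\rangle .
$$

On each segment $Y_1=\mathrm{const}$, the resulting one-dimensional problem is maximised by $(b_2^2-Y_2^2)^2/24$, whose mean is $b_2^4/45$.

At zero pre-strain, $\mathcal E_0=\mathcal E(-\nu E,-\nu^2/2)$, and (7) gives

$$
\frac{2\mathcal E_0}{E}=-\nu^3J_1-\nu^2\big[(1-\nu^2)J_2-2(1+\nu)J_3\big]+\frac{\nu^2[2-j(1-\nu^2)]^2}{1-\nu^2}\,\Pi .
\tag{18}
$$

Together with Table I and (9), this gives (10). Equation (11) follows from $D_1=-K^2(\nu^2+2\nu q'')$.

For $0<\nu\le1/2$, the square bracket in (10) is at least $14.5(b_1^4+b_2^4)$. The plate term is at most $\nu^2(b_1^4+b_2^4)/540$. Hence $a_1>0$ for every rectangle, and the plate term changes it by less than 5%.

For a Murnaghan material with moduli $l,m,n$, expanding $W_2=0$ and $\hat W$ about $\lambda=1$ gives

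$$
q''=-\nu(1+\nu)-\frac{2(1+\nu)(1-2\nu)}{E}\big[l(1-2\nu)^2+2m\nu(1+\nu)-n\nu\big],
$$

$$
\beta=3E+2l(1-2\nu)^3+4m(1+\nu)^2(1-2\nu)+6n\nu^2 .
$$

Two exact dispersion relations provide independent checks. First, for an unstressed circular rod of radius $R$, (16) and (18) give

$$
C=-\frac{\nu^2(7-4\nu-32\nu^2+4\nu^3+24\nu^4)}{48(1-\nu^2)}R^4,
$$

which is the known coefficient of the Pochhammer–Chree expansion.

Second, consider a finitely stretched incompressible neo-Hookean cylinder with shear modulus $\mu_0$ (cf. [14]). Its frequency equation can be written as

$$
(1+u)^2f(y)-4f(\sqrt u\,y)=2(u-1),
$$

where $f(y)=yI_0(y)/I_1(y)$, $y=kR\lambda^{-3/2}$ and $u=\lambda^3[1-\rho\omega^2/(\mu_0k^2)]$. With $f=2+y^2/4-y^4/96+\dots$, the longitudinal root is $u=-2+3y^2/8-y^4/48+\dots$. Thus $EC=\mu_0R^4/(48\lambda^9)$.

In our formulae, this material has $q=\lambda^{-1/2}$, $\mu=\mu_0\lambda$ and $\kappa\to\infty$. They give

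$$
EMD=\frac{9\mu_0R^4}{192\lambda^9},\qquad 2\mathcal E_0=-\frac{5\mu_0R^4}{192\lambda^9}.
$$

The sum agrees with the exact value for every $\lambda$.

## VI. Discussion

At any strain, $L_2$ depends on the section only through $K^2$. Therefore $D$, $a_2$ and $a_3$ for any bar are those of a circular rod of radius $\sqrt2K$. This confirms the elastic part of the expectation in [6]. The equivalence fails for $a_1$.

The two nonlinear dispersive coefficients are not independent. Equations (9) give

$$
2a_3-a_2=\frac{(3+s)\beta M}{8Ec^3},
$$

so $a_3$ cannot be set to zero while $a_2$ is adjusted freely. This relation refers to the mean axial strain. If the measured signal is $p+\alpha p_{\tau\tau}$, the coefficient $c^3a_2$ becomes $c^3a_2-\alpha\bar\beta$, while $D$, $a_1$ and $a_3$ are unchanged. We therefore do not compare (11) with the value fitted to photoelastic data.

The bar in [2] has $b_1=5$ mm, $b_2=1.5$ mm, $\nu=0.34$ and $\rho=1060$ kg m$^{-3}$. Expanding about zero strain, as was done there, (10) gives $c^5a_1=4.93$ mm$^4$. The plate term contributes less than $4\times10^{-4}$ mm$^4$. The circular rod with the same $K$ has $c^5a_1=2.05$ mm$^4$.

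**Table II.** Dispersion coefficients for the PMMA bar. Values of $a_1$ are in units of $10^{-28}$ s$^5$ m$^{-1}$.

| | Ref. [2] | Equivalent rod | Present theory |
|---|---|---|---|
| $\delta^2$ or $D$ (mm$^2$) | 0.658 | 1.050 | 1.050 |
| $a_1$, $E=5.17$ GPa | 1 (fitted) | 0.39 | 0.94 |
| $a_1$, $E=5.6$ GPa | 2 (fitted) | 0.32 | 0.77 |

The plane-section value $\delta^2$ is smaller than Love's value $D$ by the factor $(1+2\nu)/[2(1+\nu)]$. The difference comes from shear energy that the warping (13) removes. Using $D$ lengthens the oscillations of the linear bore by 17%. This acts in the direction of the discrepancy reported in [2], where the modelled oscillation was too short.

The derived $a_1$ has the sign and order of magnitude of the fitted values. Those fits used $\delta^2$ in place of $D$, so the comparison is not a quantitative test.

### A. Linear bore

We linearise (8) about the pre-strain and set $G=0$. Assume that $D>0$ and $a_1\ge0$. At $x=0$ we prescribe the release profile of [2],

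$$
p=-\frac\Delta2\Big[1+\operatorname{erf}\frac{t}{2\tilde L}\Big].
$$

Introduce

$$
\ell=\Big(\frac{3Dx}{2}\Big)^{1/3},\quad \zeta=\frac{x-ct}{\ell},\quad
\alpha_2=\frac{c^2\tilde L^2}{\ell^2},\quad \alpha_5=\frac{2c^5a_1}{3D\ell^2}.
$$

The Fourier transform in $t$ gives $p_t=-(c\Delta/\ell)\Psi$, with

$$
\Psi=\frac1{2\pi}\int_{-\infty}^{\infty}\exp\Big(i\zeta u+\frac{iu^3}{3}+i\alpha_5u^5-\alpha_2u^2\Big)\,du .
$$

Rotating the two half-axes by $\pi/12$ into the upper half-plane shows that $\Psi$ is smooth in $(\zeta,\alpha_2,\alpha_5)$ for $\alpha_2,\alpha_5\ge0$. Hence, for bounded $\zeta$ and $\alpha_2$,

$$
\Psi=(1+\alpha_5\partial_\zeta^5)\Psi_0+O(\alpha_5^2),\qquad
\Psi_0=e^{\alpha_2\zeta+2\alpha_2^3/3}\operatorname{Ai}(\zeta+\alpha_2^2).
$$

The function $\Psi_0$ is the solution used in [2, 15].

At a zero $z_n$ of Ai, the second to fifth derivatives of Ai are $\operatorname{Ai}'(z_n)$ multiplied by $0$, $z_n$, $2$ and $z_n^2$, respectively. The extrema of the strain therefore lie at

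$$
\zeta_n=z_n-\alpha_2^2-\alpha_5\big(z_n^2+10\alpha_2^2z_n+10\alpha_2+5\alpha_2^4\big)+O(\alpha_5^2).
$$

With $z_1=-2.3381$ and $z_3=-5.5206$, the time between the first two minima is

$$
\hat t=\frac{3.643}{c}(Dx)^{1/3}\big[1+\alpha_5(7.859-10\alpha_2^2)+O(\alpha_5^2)\big].
\tag{19}
$$

Thus the duration depends on the shape of the section and on the initial rise time. It does not do so at the order considered in [2].

At $x=0.45$ m, with $\tilde L=2.63\ \mu$s and $E=5.17$ GPa, the correction in (19) is about 24%. Further terms may therefore matter at laboratory distances.

To first order in both $\alpha_2$ and $\alpha_5$, the strain at the $n$th extremum is given by

$$
-\frac p\Delta=\int_{z_n}^\infty\operatorname{Ai}(z)\,dz-(\alpha_2+2\alpha_5)\operatorname{Ai}'(z_n).
$$

Since $\operatorname{Ai}'(z_1)-\operatorname{Ai}'(z_2)=1.504$, the height from the first minimum to the first maximum is

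$$
\Delta\Big[0.466-\frac{1.504}{\ell^2}\Big(c^2\tilde L^2+\frac{4c^5a_1}{3D}\Big)+O(\ell^{-4})\Big].
\tag{20}
$$

Even an instantaneous release therefore approaches the Airy amplitude only as $x^{-2/3}$, at a rate set by the cross section.

## VII. Conclusion

We have derived a one-dimensional model for longitudinal waves in a hyperelastic bar of general cross section, at finite strain and through fourth order in the slenderness. It determines every coefficient of the veKdV equation about a finite pre-strain from the material law and the geometry. In particular, (10) and (11) supply the three coefficients that were unknown for the rectangular bar.

The nonlinear model is asymptotic, and we have not bounded the difference between its solutions and those of the three-dimensional equations. It does not describe the fracture zone or the slower waves emitted from it. Measurements on bars with equal radii of gyration and different aspect ratios would isolate $a_1$ and test (19) and (20).
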